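\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definitions}{Definitions}

\title{Low-Weight Bounded-Degree Spanning Trees\\ by Interpolation with the Double-Tree Path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fekete, Khuller, Klemmstein, Raghavachari and Young used network flows to show that, under the triangle inequality, any spanning tree $T$ can be made to meet degree bounds $d(v)\ge 2$ while its weight grows by a factor of at most $2-\mu$. Here $\mu$ is the least value of $(d(v)-2)/(\deg_T(v)-2)$ over vertices with $\deg_T(v)>2$, capped at $1$. A short proof without flows is given. List the vertices in preorder, and join each one either to its parent or to its predecessor in the list. Every such choice is a spanning tree, and the two extreme choices are $T$ and the double-tree path $P$. For arbitrary weights, some choice meets the bounds and weighs at most $\mu\,w(T)+(1-\mu)\,w(P)$. The theorem then follows from $w(P)\le 2w(T)$. The tree is found in linear time, and the guarantee for the original algorithm is recovered as well.
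\end{abstract}

\section{Introduction}

Let the edges of a complete graph on $n\ge2$ vertices have nonnegative weights $w$ obeying the triangle inequality. Given a spanning tree $T$ and an integer bound $d(v)\ge2$ for each vertex, we want a spanning tree that meets the bounds and is not much heavier than $T$. Fekete, Khuller, Klemmstein, Raghavachari and Young~\cite[Theorem~3]{FKKRY} showed how to find one of weight at most $(2-\mu)\,w(T)$, where
\[
\mu=\min\left(\{1\}\cup\left\{\frac{d(v)-2}{\deg_T(v)-2}:\deg_T(v)>2\right\}\right).
\]
(The cap at $1$ is implicit in~\cite{FKKRY}. It matters only when $T$ already meets the bounds, where the uncapped factor can be undefined or less than $1$.)

In this paper we reduce their theorem to its textbook special case, $d(v)=2$ for all $v$. That case is solved by the double-tree path $P$, which visits the vertices of $T$ in preorder and weighs at most $2w(T)$ (see, e.g.,~\cite{RSL}). We show that, whatever the weights, the edges of $T$ and $P$ contain a spanning tree that meets the bounds and weighs at most
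\[
\mu\,w(T)+(1-\mu)\,w(P).
\]
This inequality appears to be new, and it explains the factor: $2-\mu=\mu\cdot1+(1-\mu)\cdot2$.

The whole proof consists of Lemma~\ref{tree}, Lemma~\ref{mix} and Theorem~\ref{main}. Its only tool is that the smallest few numbers in a list have at most the average value. Section~\ref{adoption} derives the same guarantee for the flow algorithm of~\cite{FKKRY}, and Section~\ref{tight} sharpens the bound slightly and shows that it is attained. The other results of~\cite{FKKRY}, on exact optimality in tree-induced metrics and on planar point sets, are not treated here.

The proof in~\cite{FKKRY} modifies $T$ by local moves called adoptions. It establishes a correspondence between sequences of adoptions and integer flows, which requires canceling cycles and scheduling the moves so that each is legal. It then exhibits a cheap fractional flow and invokes the integrality of minimum-cost flows.

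The closest earlier argument, and the simplest we know of, is Algorithm~1 in Section~5 of the same paper. It cuts the fractional flow into paths starting at leaves, shortcuts these paths, rounds by keeping the lightest shortcuts into each vertex, and converts the result into adoptions. We owe two ideas to it: leaves can absorb all the excess degree, and each vertex can pick its cheapest moves separately. Our moves are in fact adoptions by leaves. The simplification comes from using the preorder to give each vertex just two possible edges. No flow has to be built, decomposed, shortcut or converted. Connectivity is automatic, since every vertex is joined to an earlier one. The costs of all available moves add up to exactly $w(P)-w(T)$, so no charging argument is needed either.

Earlier, Ravi et al.~\cite{RMRRH} gave an algorithm for $d(v)\ge3$ whose guarantee, as sharpened in~\cite{FKKRY}, has $\deg_T(v)-1$ in the denominator. Khuller, Raghavachari and Young~\cite{KRY} obtained better factors for Euclidean points; they too root the tree at a leaf and average over local alternatives. For recent work on the Euclidean problem see Han, Ismailescu and Kim~\cite{HIK}.

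\section{Switching}

Root $T$ at a leaf and list the vertices in preorder, that is, in the order in which a depth-first traversal first reaches them.

\begin{definitions}
For a vertex $x$ other than the root, $p(x)$ is its parent and $q(x)$ is the vertex just before it in the list. The edges $(x,p(x))$ form $T$, and the edges $(x,q(x))$ form the path $P$.
\begin{itemize}
\item The \emph{later children} of $v$ are all its children except the first one listed. They form the set $L(v)$.
\item To \emph{switch} a later child $x$ is to replace the edge $(x,p(x))$ by $(x,q(x))$.
\item The \emph{excess} of $v$ is $k(v)=\max\{0,\deg_T(v)-d(v)\}$.
\end{itemize}
\end{definitions}

In preorder, a vertex with children is followed immediately by its first child. So $q(x)=p(x)$ if $x$ is a first child, and $q(x)$ is childless if $x$ is a later child. In particular, switching all the later children turns $T$ into $P$.

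Since the root is a leaf, $|L(v)|=\max\{0,\deg_T(v)-2\}$ for every $v$. The definition of $\mu$ therefore gives $0\le\mu\le1$ and
\begin{equation}\label{fraction}
k(v)\le(1-\mu)\,|L(v)|.
\end{equation}

\begin{lemma}\label{tree}
Switching any set of later children yields a spanning tree. The tree meets the degree bounds if, for each $v$, at least $k(v)$ members of $L(v)$ are switched.
\end{lemma}

\begin{proof}
Each vertex other than the root is joined to exactly one earlier vertex, so the result is a spanning tree. Switching $x$ moves one unit of degree from $p(x)$ to the childless vertex $q(x)$. Thus a vertex $v$ with children gains nothing and loses at least $k(v)$. A childless vertex starts with degree $1$ and can gain only the edge from the next vertex in the list, so it ends with degree at most $2$.
\end{proof}

\section{Linear-Time Algorithm}

Switching $x$ changes the weight by
\[
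\delta(x)=w(x,q(x))-w(x,p(x)).
\]
For a set $X$ of later children, write $\delta(X)=\sum_{x\in X}\delta(x)$. The algorithm does the following for each vertex $v$.

\begin{quote}
If $\delta(L(v))<0$, switch all of $L(v)$.\\
Otherwise, switch the $k(v)$ members of $L(v)$ with the smallest values of $\delta$.
\end{quote}

Call the resulting tree $T'$. It meets the degree bounds by~\eqref{fraction} and Lemma~\ref{tree}. With linear-time selection~\cite{BFPRT} at each vertex, the algorithm takes $O(n)$ weight lookups and other operations.

\subsection{Worst-Case Performance Guarantee}

\begin{lemma}\label{mix}
For arbitrary real edge weights, $w(T')\le\mu\,w(T)+(1-\mu)\,w(P)$.
\end{lemma}

\begin{proof}
For each $v$ with $L(v)\neq\emptyset$, let $S(v)$ be the set of switched members of $L(v)$. Then
\[
\delta(S(v))\le(1-\mu)\,\delta(L(v)).
\]
If $\delta(L(v))<0$, this holds because $S(v)=L(v)$ and $\mu\ge0$. Otherwise it follows from~\eqref{fraction}, because the $k(v)$ smallest values sum to at most $k(v)/|L(v)|$ times the total. Summing over $v$ gives
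\[
w(T')-w(T)\le(1-\mu)\bigl(w(P)-w(T)\bigr).\qedhere
\]
\end{proof}

\begin{theorem}[Fekete et al.~\cite{FKKRY}]\label{main}
Suppose the weights obey the triangle inequality and $d(v)\ge2$ for all $v$. From any spanning tree $T$ one can compute, in linear time, a spanning tree $T'$ with $\deg_{T'}(v)\le d(v)$ for all $v$ and
\[
w(T')\le(2-\mu)\,w(T).
\]
\end{theorem}

\begin{proof}
The depth-first traversal crosses each edge of $T$ twice, and $P$ shortcuts it from each first visit to the next. Hence $w(P)\le2w(T)$. Apply Lemma~\ref{mix}.
\end{proof}

\subsection{The Guarantee for Minimum-Cost Adoptions}\label{adoption}

In~\cite{FKKRY} the bound is stated for a particular algorithm, which we now cover too. An \emph{adoption} from $v$ by $u$ takes an edge $(v,x)$ of the current tree that is not on the path from $u$ to $v$, and replaces it by $(u,x)$. Its \emph{cost} is $w(u,v)$, which by the triangle inequality is at least the increase in weight. Their algorithm performs a minimum-cost sequence of adoptions that ends in a tree meeting the bounds; the network flow is its means of finding that sequence.

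\begin{corollary}
Under the hypotheses of Theorem~\ref{main}, a minimum-cost sequence costs at most $(1-\mu)\,w(T)$. It therefore yields a tree of weight at most $(2-\mu)\,w(T)$.
\end{corollary}

\begin{proof}
Perform switches one at a time. By Lemma~\ref{tree}, switching $x$ turns a tree into a tree, so $q(x)$ lies on the same side of the removed edge as $p(x)$. The switch is thus an adoption from $p(x)$ by $q(x)$, of cost $\ell(x)=w(q(x),p(x))$.

Just before reaching a later child $x$, the traversal climbs from $q(x)$ to $p(x)$. It climbs each edge only once, so the values $\ell(x)$ sum to at most $w(T)$. In each $L(v)$, switch the $k(v)$ members with the smallest values of $\ell$. The result meets the bounds, and by~\eqref{fraction} the total cost is at most $(1-\mu)\,w(T)$. A minimum-cost sequence costs no more.
\end{proof}

\section{Optimality of the Guarantee}\label{tight}

Any better bound on $w(P)$ carries over through Lemma~\ref{mix}. For example, let $\Delta$ be the weight of a heaviest leaf-to-leaf path in $T$. Root $T$ at one end of this path, and always visit the child on the path last. The other end is then the last vertex in the list. Stopped there, the traversal crosses each edge of the path only once, so $w(P)\le2w(T)-\Delta$ and
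\begin{equation}\label{sharp}
w(T')\le(2-\mu)\,w(T)-(1-\mu)\,\Delta.
\end{equation}

Fekete et al.\ showed, using complete trees with unit weights, that the factor $2-\mu$ is asymptotically best possible. With different weights, a degree count shows that~\eqref{sharp} is attained exactly.

\begin{lemma}
Let $D\ge3$ and $2\le b\le D$, and set $d(v)=b$ for all $v$. Let $T$ have $m\ge1$ non-leaves, each of degree $D$. Let the weight of any edge of the complete graph be the number of its endpoints that are leaves of $T$. These weights obey the triangle inequality, and every spanning tree $H$ meeting the bounds has
\[
w(H)\ge(2-\mu)\,w(T)-(1-\mu)\,\Delta.
\]
\end{lemma}

\begin{proof}
The weights have the form $w(u,v)=a(u)+a(v)$ with $a\ge0$, which gives the triangle inequality. We have $\Delta=2$, $w(T)=m(D-2)+2$ and $1-\mu=(D-b)/(D-2)$. The weight of a spanning tree is the sum of its degrees at the leaves of $T$. The trees $H$ and $T$ have the same total degree, and each non-leaf of $T$ loses at least $D-b$ in passing to $H$. Hence
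\[
w(H)-w(T)\ge m(D-b)=(1-\mu)\bigl(w(T)-\Delta\bigr).\qedhere
\]
\end{proof}

As $m$ grows, $\Delta/w(T)$ tends to $0$, so the factor in Theorem~\ref{main} cannot be lowered.

\begin{thebibliography}{9}

\bibitem{BFPRT}
M.~Blum, R.~W.~Floyd, V.~Pratt, R.~L.~Rivest and R.~E.~Tarjan.
Time bounds for selection.
\emph{J.\ Comput.\ System Sci.} \textbf{7} (1973), 448--461.

\bibitem{FKKRY}
S.~P.~Fekete, S.~Khuller, M.~Klemmstein, B.~Raghavachari and N.~Young.
A network-flow technique for finding low-weight bounded-degree spanning trees.
\emph{J.\ Algorithms} \textbf{24} (1997), 310--324.
Numbering follows arXiv:cs/0205050.

\bibitem{HIK}
W.~Han, D.~Ismailescu and G.~Kim.
Degree-three Euclidean spanning trees within a factor of 1.514 of the minimum.
arXiv:2611.23703, 2026.

\bibitem{KRY}
S.~Khuller, B.~Raghavachari and N.~Young.
Low-degree spanning trees of small weight.
\emph{SIAM J.\ Comput.} \textbf{25} (1996), 355--368.

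\bibitem{RMRRH}
R.~Ravi, M.~V.~Marathe, S.~S.~Ravi, D.~J.~Rosenkrantz and H.~B.~Hunt~III.
Many birds with one stone: multi-objective approximation algorithms.
\emph{Proc.\ 25th ACM Symp.\ on Theory of Computing} (1993), 438--447.
The guarantee mentioned above is from the full version, as reported in~\cite{FKKRY}.

\bibitem{RSL}
D.~J.~Rosenkrantz, R.~E.~Stearns and P.~M.~Lewis~II.
An analysis of several heuristics for the traveling salesman problem.
\emph{SIAM J.\ Comput.} \textbf{6} (1977), 563--581.

\end{thebibliography}
\end{document}
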